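\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\cP{\mathcal{P}}
\def\Sq{\mathrm{Sq}}
\def\bP{\bar P}
\def\bd{\bar d}
\def\bpa{\bar\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Reduced powers and their conjugates]
{On products of reduced powers \\ and their conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every word in the letters $P$ and $\chi P$, a monomial basis is given for
the span of the corresponding products in the mod $p$ Steenrod algebra, and
its Poincar\'e series is computed. All relations among these products follow
from the Adem relations, their conjugates, the Barratt--Miller relations and a
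commutation formula. The case of the products $P^i\chi P^{n-i}$ is due to
Giambalvo and Miller.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be the algebra of Steenrod reduced powers at a prime $p$, graded so
that $P^n$ has degree $n$; at $p=2$ read $\Sq^n$ for $P^n$. By Milnor
\cite{milnor} it is a Hopf algebra, and so it has a canonical anti-automorphism
$\chi$. Write $\bP^n=\chi P^n$. The series $P(t)=\sum P^nt^n$ and
$\bP(t)=\sum\bP^nt^n$ are inverse to each other.

Products of the $P^i$ alone are governed by the Adem relations: for $i<pj$,
\be
P^iP^j=\sum_{0\leq c\leq i/p}(-1)^{i+c}\binom{(p-1)(j-c)-1}{i-pc}P^{i+j-c}P^c\,.
\label{adem}
\ee
A finitely nonzero sequence $I=(i_1,i_2,\ldots)$ in $\NN=\{0,1,\ldots\}$ is
{\em admissible} if $i_k\geq pi_{k+1}$ for all $k$, and the admissible monomials
$P^I=P^{i_1}P^{i_2}\cdots$ form a basis of $\cP$ \cite{steenrod-epstein}. We pad
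finite sequences with zeros when convenient.

Mixed products of two factors were studied by Davis \cite{davis} and Straffin
\cite{straffin}. Their identities belong to a family discovered by Barratt and
Miller \cite{barratt-miller} (see also \cite{cch}), which Giambalvo and Miller
\cite{gm} proved to be complete. With $\alpha(i)$ the sum of the base $p$ digits
of $i$, put
\[
m(n)=\min\{i\geq0:pi-\alpha(i)\geq(p-1)n\}\,,\quad n\in\ZZ\,.
\]
This function is weakly increasing, and $1\leq m(n)\leq n$ for $n>0$.

\begin{theorem} \cite{barratt-miller,cch,gm}
The relations
\be
\sum_i\binom{i}{c}P^i\bP^{n-i}=0\,,\quad 0\leq c<m(n)\,,
\label{bm}
\ee
hold in $\cP$ and span all relations among the $P^i\bP^{n-i}$. The products with
$m(n)\leq i\leq n$ form a basis for the span of these elements.
\label{old}
\end{theorem}

In \cite{gm} the number $m(n)$ is called $l(n)+1$, and the coefficients are
$\binom{k-i}{l}$ with $k\in\ZZ$ and $l<m(n)$. Either family of coefficients spans
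the integer-valued polynomials in $i$ of degree less than $m(n)$. In particular
the span of (\ref{bm}) is preserved by $i\mapsto n-i$. From Theorem \ref{old} we
shall use only the fact that (\ref{bm}) holds.

Now let $w=w_1\cdots w_r$ be any word in the letters $P$ and $\bP$. It has
{\em type} $(a,b)$ if $P$ occurs $a$ times and $\bP$ occurs $b$ times. For
$C\in\NN^r$ form the monomial $w^C=w_1^{c_1}\cdots w_r^{c_r}$, and let
$V_w\subseteq\cP$ be the span of these monomials. The questions which \cite{gm}
settles for the word $P\bP$ make sense for every word: \\
-- Which of the $w^C$ give a basis of $V_w$? \\
-- Where do the relations among them come from? \\
Theorem \ref{main} answers both, for all words and all primes. We know of no
earlier answer for a mixed word of length greater than two.

The bases are indexed by the following objects. A {\em diagram} is a finitely
nonzero function $\lambda:\NN^2\rightarrow\ZZ$ such that, for all $x,y$,
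\begin{multline}
\lambda(x,y)-\lambda(x+1,y)-\lambda(x,y+1)+\lambda(x+1,y+1)\\
=m\big(\lambda(x,y)-p\lambda(x+1,y+1)\big)\,.
\label{rule}
\end{multline}
Its {\em degree} is $\lambda(0,0)$. Let $I(\lambda)$ be the sequence with $k$th
entry $\lambda(k-1,0)-\lambda(k,0)$.

\begin{proposition}
The map $\lambda\mapsto I(\lambda)$ is a degree-preserving bijection from
diagrams to admissible sequences. Every diagram is nonnegative and weakly
decreasing in each variable.
\label{prop-diagrams}
\end{proposition}

One recovers $\lambda$ from $I$ by solving (\ref{rule}) for $\lambda(x,y+1)$, one
row $y$ at a time. The rule is symmetric in $x$ and $y$, so transposition of
diagrams defines an involution $I\mapsto I^t$ of admissible sequences. For
example, when $p=2$ the nonzero part of the diagram of $(10,5)$ is
\[
\begin{array}{cc}15&5\\3&1\end{array}\,,\qquad\hbox{so}\quad(10,5)^t=(12,3)\,.
\]

Suppose $w$ has type $(a,b)$ and $\lambda(a,b)=0$. Let $(x_k,y_k)$ be the type of
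$w_1\cdots w_k$, and define $C(w,\lambda)=(c_1,\ldots,c_{a+b})$ by
\[
c_k=p^{y_{k-1}}\lambda(x_{k-1},y_{k-1})-p^{y_k}\lambda(x_k,y_k)\,.
\]
Call a pair $(I,J)\in\NN^a\times\NN^b$ {\em basic} if $J$ and the concatenation
$(I,J^t)$ are both admissible. Basic pairs correspond bijectively to diagrams
with $\lambda(a,b)=0$: the entries of $(I,J)$ are the successive differences of
$\lambda$ along the path from $(0,0)$ to $(a,0)$ to $(a,b)$.

\begin{proposition}
Let $w$ have type $(a,b)$. Each of the families
\be
\{w^{C(w,\lambda)}:\lambda(a,b)=0\}\,,\quad
\{P^I\chi(P^J):(I,J)\in\NN^a\times\NN^b\ \hbox{basic}\}
\label{bases}
\ee
is linearly independent in $\cP$.
\label{prop-indep}
\end{proposition}

One further family of relations is needed. For $0\leq j\leq n$ it reads
\be
\bP^jP^{n-j}=\sum_{m(n)\leq c\leq i\leq n}
(-1)^{n+c+j}\binom{pc-(p-1)n}{n-j}\binom{i}{c}P^i\bP^{n-i}\,.
\label{comm}
\ee
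Let $T$ be the free associative $\FF_p$-algebra on symbols $P^i,\bP^i$,
$i\geq0$. The symbols $P^0$ and $\bP^0$ are not identified with $1$, so $T$ is
bigraded by type. Let $\mathcal R\subset T$ be the ideal generated by the
relations (\ref{adem}), their images under $\chi$, (\ref{bm}) and (\ref{comm}).

\begin{proposition}
The relations {\rm(\ref{comm})} hold in $\cP$, and $V_w$ depends only on the type
of $w$. The part of $T/\mathcal R$ of type $(a,b)$ is spanned by the
$P^I\chi(P^J)$ with $(I,J)\in\NN^a\times\NN^b$ basic.
\label{prop-span}
\end{proposition}

Write $V_{a,b}$ for $V_w$. By the last two propositions the second family in
(\ref{bases}) is a basis of $V_{a,b}$, and $T/\mathcal R$ maps isomorphically onto
the external sum $\bigoplus V_{a,b}$. The first family is independent and has as
many members in each degree as the second. Finally, the listed generators of
$\mathcal R$ all have length two, and they are linearly independent by
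triangularity. This gives our main result.

\begin{theorem}
Let $w$ be any word of type $(a,b)$. Then $V_w=V_{a,b}$, and each of the two
families {\rm(\ref{bases})} is a basis of this space. A linear combination of
monomials of type $(a,b)$ vanishes in $\cP$ if and only if it lies in
$\mathcal R$. The Adem relations, their conjugates, {\rm(\ref{bm})} and
{\rm(\ref{comm})} form a minimal set of generators of $\mathcal R$.
\label{main}
\end{theorem}

For $w=P\cdots P$ we get the admissible basis, and for $w=P\bP$ the basis of
Theorem \ref{old}. For $w=\bP\cdots\bP$ and $p=2$ we get the conjugate of Arnon's
$C$-basis \cite{arnon}. The example above shows that
$\Sq^i\chi(\Sq^{10}\Sq^5)$ is in the second basis of $V_{1,2}$ exactly when
$i\geq24$.

The dimensions have a closed form. Put $\gamma_k=(p^k-1)/(p-1)$. Recall that the
dual of $\cP$ is $\cP_*=\FF_p[\xi_1,\xi_2,\ldots]$, with $|\xi_k|=\gamma_k$. Set
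$\xi_0=1$ and $\xi_k=0$ for $k<0$.

\begin{theorem}
The annihilator of $V_{a,b}$ in $\cP_*$ is the ideal generated by the
$(b+1)\times(b+1)$ minors of the matrix
\[
X=\big(\xi_{k-r}^{p^r}\big)_{k>a,\ 0\leq r\leq b}\,,
\]
and the Poincar\'e series of $V_{a,b}$ is
\[
\prod_{k\geq1}\frac1{1-z^{\gamma_k}}\ \sum_{r=0}^{\min(a,b)}
\frac{\prod_{k>a}(1-z^{\gamma_k-\gamma_r})}
{\prod_{0\leq k\leq b,\,k\neq r}(1-z^{\gamma_k-\gamma_r})}\,.
\]
\label{series}
\end{theorem}

The involution $I\mapsto I^t$ also measures the effect of $\chi$ on excess; see
Corollary \ref{excess}.

\medskip\noindent
{\bf Acknowledgement.} Pairing against $\cP_*$ to obtain a triangular matrix is
the method of \cite{milnor} and \cite{gm}. The actions of $\cP$ on $\cP_*$ used
below are dual to multiplication, in the same way that the stripping of
\cite{silverman,meyer} is, and the use of generating series follows
\cite{bullett-macdonald}. The form of Theorem \ref{main} was suggested by the
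theory of supersymmetric polynomials \cite{berele-regev,stembridge}, with
$\lambda(a,b)=0$ playing the part of the hook condition on a partition.
Determinants like the minors of $X$ occur in Macdonald's seventh variation on
Schur functions \cite{macdonald}.

\section{Diagrams}

The combinatorics rests on one property of the function $m$.

\begin{lemma}
For integers $c$ and $n$, we have $c\geq m(n+c)$ if and only if $c\geq pm(n)$.
\label{lem-m}
\end{lemma}

\noindent
{\em Proof.} Both conditions fail for $c<0$, so let $c\geq0$. The function
\[
f(i)=\frac{pi-\alpha(i)}{p-1}=\sum_{k\geq0}\lfloor i/p^k\rfloor
\]
is increasing, so for $i\geq0$ the condition $i\geq m(n)$ means $f(i)\geq n$.
Since $f(c)=c+f(\lfloor c/p\rfloor)$, we have $f(c)\geq n+c$ exactly when
$\lfloor c/p\rfloor\geq m(n)$. $\Box$

\begin{lemma}
Let $\lambda:\NN^2\rightarrow\ZZ$ satisfy {\rm(\ref{rule})}, and put
$\delta(x,y)=\lambda(x,y)-\lambda(x+1,y)$. For fixed $x$, the inequality
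$\delta(x,y)\geq p\delta(x+1,y)$ holds for all $y$ or for none.
\label{lem-rows}
\end{lemma}

\noindent
{\em Proof.} Put $n=\lambda(x+1,y)-p\lambda(x+2,y+1)$ and
$c=\delta(x,y)-p\delta(x+1,y+1)$, so that $n+c=\lambda(x,y)-p\lambda(x+1,y+1)$.
The rule at $(x+1,y)$ and at $(x,y)$ gives, respectively,
\begin{align*}
\delta(x,y)-p\delta(x+1,y)&=c-pm(n)\,,\\
\delta(x,y+1)-p\delta(x+1,y+1)&=c-m(n+c)\,.
\end{align*}
Now apply Lemma \ref{lem-m}. $\Box$

\medskip\noindent
{\em Proof of Proposition \ref{prop-diagrams}.} In a diagram the inequalities of
Lemma \ref{lem-rows} hold for large $y$, and hence for all $y$. As $\delta$ is
finitely nonzero, it is nonnegative. Thus $I(\lambda)$ is admissible, and
$\lambda$ is nonnegative and weakly decreasing in $x$. By symmetry it is weakly
decreasing in $y$.

Conversely let $I$ be admissible, with $i_k=0$ for $k>a$. A diagram with
$I(\lambda)=I$ must have $\lambda(x,0)=\sum_{k>x}i_k$, and $\lambda(x,y)=0$ for
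$x\geq a$. These conditions have a unique extension to a solution of
(\ref{rule}), found by solving for $\lambda(x,y+1)$ with $y$ increasing and $x$
decreasing. This solution is nonnegative by Lemma \ref{lem-rows}. If the last
nonzero entry of row $y$ is in position $x$, then row $y+1$ vanishes beyond $x$,
and
\[
\lambda(x,y+1)=\lambda(x,y)-m(\lambda(x,y))<\lambda(x,y)\,.
\]
So the rows are eventually zero, and $\lambda$ is a diagram. $\Box$

\medskip
For a diagram $\lambda$ write
\[
d(\lambda)=\lambda(0,0)-\lambda(1,0)\,,\quad
\bd(\lambda)=\lambda(0,0)-\lambda(0,1)\,.
\]
These are the first entries of $I(\lambda)$ and $I(\lambda)^t$, and they are
positive unless $\lambda=0$.

\begin{corollary}
{\rm(1)} Given a diagram $\mu$ and an integer $d\geq p\,d(\mu)$, there is exactly
one diagram $\lambda$ with $d(\lambda)=d$ and $\lambda(x+1,y)=\mu(x,y)$ for all
$x,y\geq0$.\\
{\rm(2)} A diagram is determined by its values along any infinite path from
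$(0,0)$ with steps $(1,0)$ and $(0,1)$.
\label{extend}
\end{corollary}

\noindent
{\em Proof.} In (1), $\lambda$ is the diagram of the sequence $(d,I(\mu))$. Part
(2) follows from (1) and its transpose by induction on the degree. $\Box$

\section{Independence of the operations}

We take all elements of $\cP_*$ to be homogeneous. The diagonal is given by
\be
\Delta\xi_k=\sum_r\xi_{k-r}^{p^r}\otimes\xi_r\,,
\label{diag}
\ee
and pairing with $P(t)$ is the ring map sending $\xi_1$ to $t$ and $\xi_k$ to $0$
for $k>1$ \cite{milnor}. For $R=(r_1,r_2,\ldots)$ put
\[
\xi^R=\prod\xi_k^{r_k}\,,\quad|R|=\sum r_k\gamma_k\,,\quad
\lVert R\rVert=\sum r_kp^{k-1}\,,\quad e(R)=\sum r_k\,,
\]
and $R'=(r_2,r_3,\ldots)$. Then
\be
|R'|=|R|-\lVert R\rVert\,,\quad e(R)=|R|-p|R'|\,,\quad
\lVert R\rVert\geq p\lVert R'\rVert\,.
\label{numbers}
\ee

There are commuting right and left actions of $\cP$ on $\cP_*$, defined by
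\[
\langle\eta,F\cdot\theta\rangle=\langle\theta\eta,F\rangle\,,\quad
\langle\eta,\theta\cdot F\rangle=\langle\eta\theta,F\rangle\,,
\]
and $\chi(F\cdot\theta)=\chi\theta\cdot\chi F$. The series $P(t)$ acts by ring
maps on both sides, and by (\ref{diag})
\be
\xi_k\cdot P(t)=\xi_k+t^{p^{k-1}}\xi_{k-1}\,,\quad
P(t)\cdot\xi_k=\xi_k+t\,\xi_{k-1}^p\,.
\label{actions}
\ee
For $F=\sum c_R\xi^R\neq0$ define
\[
d(F)=\max\{\lVert R\rVert:c_R\neq0\}\,,\quad
\partial F=\sum_{\lVert R\rVert=d(F)}c_R\xi^{R'}\,,
\]
and put $\bd(F)=d(\chi F)$ and $\bpa F=\chi\partial\chi F$.

\begin{lemma}
Let $F\neq0$ have degree $n$. Then $\partial F$ and $\bpa F$ are nonzero, of
degrees $n-d(F)$ and $n-\bd(F)$, and $d(F)\geq p\,d(\partial F)$. The terms of
highest degree in $t$ of the following polynomials are as shown:
\begin{align*}
F\cdot P(t)&=t^{d(F)}\,\partial F+\cdots\,,&
P(t)\cdot F&=t^{n-p|\partial F|}(\partial F)^p+\cdots\,,\\
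\bP(t)\cdot F&=t^{\bd(F)}\,\bpa F+\cdots\,,&
F\cdot\bP(t)&=t^{n-p|\bpa F|}(\bpa F)^p+\cdots\,.
\end{align*}
\label{tops}
\end{lemma}

\noindent
{\em Proof.} By (\ref{actions}), the top terms of $\xi^R\cdot P(t)$ and
$P(t)\cdot\xi^R$ are $t^{\lVert R\rVert}\xi^{R'}$ and $t^{e(R)}(\xi^{R'})^p$. In a
fixed degree $R'$ determines $R$, so no cancellation occurs. With
(\ref{numbers}) this proves the claims about $\partial$. Apply them to $\chi F$
for the rest. $\Box$

\medskip
Note that $d(F)$ and $\bd(F)$ are positive when $n>0$. The next inequality is the
central point of the argument. Its proof uses Lemma \ref{tops} to move $\bP$ from
one side of $F$ to the other, where the Barratt--Miller relations apply.

\begin{proposition}
Let $F$ have degree $n$, and suppose that some $\bP^j\cdot F\cdot P^i$ is nonzero
of degree $k$. Then
\[
d(F)+\bd(F)\geq n-k+m(n-pk)\,.
\]
\label{key}
\end{proposition}

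\noindent
{\em Proof.} The right side decreases as $k$ increases, so we may take $k$
minimal. Operations with negative exponent are understood to be zero. Put
\[
G_i=\bP^{n-k-i}\cdot F\cdot P^i\,.
\]
By minimality, $\bP^j\cdot(F\cdot P^i)=0$ for $j>n-k-i$. We claim that
\be
F\cdot(P^i\bP^{n-pk-i})=G_i^p\,.
\label{move}
\ee
If $G_i\neq0$ then $G_i=\bpa(F\cdot P^i)$, and this is the last formula of Lemma
\ref{tops} for $F\cdot P^i$. If $G_i=0$ then either $F\cdot P^i=0$ or
$|\bpa(F\cdot P^i)|>k$, and the same formula shows that the left side vanishes.

By (\ref{move}) and the relations (\ref{bm}) in degree $n-pk$, we have
$\sum_i\binom icG_i^p=0$ for $0\leq c<m(n-pk)$. The $p$th power map on $\cP_*$ is
linear and injective, so $\sum_i\binom icG_i=0$ for these $c$. Thus the nonzero
polynomial $\sum G_is^i$ is divisible by $(s-1)^{m(n-pk)}$. If $i_0$ and $i_1$ are
the least and greatest $i$ with $G_i\neq0$, it follows that
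$i_1-i_0\geq m(n-pk)$. But $d(F)\geq i_1$ and $\bd(F)\geq n-k-i_0$ by Lemma
\ref{tops}. $\Box$

\medskip
Let $w$ be an infinite word, and let $(x_r,y_r)$ be the type of its first $r$
letters. For $F\neq0$ put $F_0=F$, and let $F_r$ be $\partial F_{r-1}$ or
$\bpa F_{r-1}$ according as $w_r$ is $P$ or $\bP$.

\begin{proposition}
There is a unique diagram $\lambda=\lambda_w(F)$ such that
$\lambda(x_r,y_r)=|F_r|$ for all $r$. It satisfies $d(\lambda)\leq d(F)$ and
$\bd(\lambda)\leq\bd(F)$.
\label{attach}
\end{proposition}

\noindent
{\em Proof.} Uniqueness is Corollary \ref{extend}(2). For the rest we use
induction on $n=|F|$, for all $w$ at once; the case $n=0$ is clear. Replacing $F$
by $\chi F$, exchanging the two letters and transposing diagrams, we may assume
that $w=Pw'$. Let $G=\partial F$ and $\mu=\lambda_{w'}(G)$. Then
\[
d(F)\geq p\,d(G)\geq p\,d(\mu)\,,
\]
so Corollary \ref{extend}(1) extends $\mu$ to a diagram $\lambda$ with
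$d(\lambda)=d(F)$. It has the required values along the path.

It remains to bound $\bd(\lambda)$. The element
$\bpa G=\bP^{\bd(G)}\cdot F\cdot P^{d(F)}$ is nonzero, and its degree $k$
satisfies
\[
k=|G|-\bd(G)\leq|G|-\bd(\mu)=\lambda(1,1)\,.
\]
By the rule at $(0,0)$ and Proposition \ref{key},
\begin{align*}
d(\lambda)+\bd(\lambda)&=n-\lambda(1,1)+m(n-p\lambda(1,1))\\
&\leq n-k+m(n-pk)\leq d(F)+\bd(F)\,.
\end{align*}
Hence $\bd(\lambda)\leq\bd(F)$. $\Box$

\medskip
For a finite word $v$ of length $r$, pairing with $v_1(t_1)\cdots v_r(t_r)$ is a
ring map
\[
\phi_v:\cP_*\rightarrow\FF_p[t_1,\ldots,t_r]\,,\quad
\phi_v(F)=\sum_C\langle v^C,F\rangle\,t^C\,.
\]
Order exponents lexicographically, from the left.

\begin{lemma}
Let $v$ be an initial segment of $w$, of type $(a,b)$. If $\lambda=\lambda_w(F)$
has $\lambda(a,b)=0$, then $\phi_v(F)$ is nonzero with leading exponent
$C(v,\lambda)$. Moreover, every diagram is $\lambda_w(F)$ for some $F$.
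\label{leading}
\end{lemma}

\noindent
{\em Proof.} If $v$ is empty then $F$ is a nonzero constant. Otherwise write
$v=v_1v'$, so that $\phi_v(F)=\phi_{v'}(F\cdot v_1(t_1))$, where $\phi_{v'}$ uses
the variables $t_2,t_3,\ldots$. By Lemma \ref{tops} and induction on the length,
the top term in $t_1$ is
\[
t_1^{|F|-|F_1|}\phi_{v'}(F_1)\quad\hbox{or}\quad
t_1^{|F|-p|F_1|}\phi_{v'}(F_1)^p
\]
according as $v_1$ is $P$ or $\bP$. The first claim follows.

Now take $v$ of length $n$. For every nonzero $F$ of degree $n$ the element $F_n$
is a constant, so the first claim applies, and $\phi_v$ is injective in degree
$n$. The number of leading exponents in a space of polynomials is equal to its
dimension. So at least $\dim\cP^n$ diagrams of degree $n$ occur as
$\lambda_w(F)$. By Proposition \ref{prop-diagrams} there are no others. $\Box$

\medskip\noindent
{\em Proof of Proposition \ref{prop-indep}.} Extend $w$ to an infinite word
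$\tilde w$. For each $\lambda$ with $\lambda(a,b)=0$, choose $F_\lambda$ with
$\lambda_{\tilde w}(F_\lambda)=\lambda$. The sequences $C(w,\lambda)$ are distinct
by Corollary \ref{extend}(2). By Lemma \ref{leading} the matrix
$\langle w^{C(w,\lambda)},F_\mu\rangle$ is triangular with nonzero diagonal. So
the first family is independent.

For the second family take $w=P\cdots P\bP\cdots\bP$. The number
$\langle P^I\chi(P^J),F\rangle$ is the constant term of the element obtained from
$F$ by acting on the right with $P^{i_1},\ldots,P^{i_a}$ and then on the left with
$\bP^{j_1},\ldots,\bP^{j_b}$. By Lemma \ref{tops}, the greatest $(I,J)$ for which
it is nonzero at $F=F_\lambda$ is the sequence of differences $|F_{r-1}|-|F_r|$.
This is the basic pair of $\lambda$. Thus:
\be
\begin{minipage}{.84\textwidth}
For each basic pair $(I,J)$, some $F\in\cP_*$ pairs nontrivially with
$P^I\chi(P^J)$ and trivially with $P^K\chi(P^L)$ for every greater
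$(K,L)\in\NN^a\times\NN^b$.
\end{minipage}
\label{detect}
\ee
Independence follows as before. $\Box$

\medskip
We record an application. The {\em excess} of a nonzero $\theta\in\cP^n$ is the
least $e(R)$ for which $\langle\theta,\xi^R\rangle\neq0$. (At odd primes this is
half the usual excess; see \cite{kraines}.)

\begin{corollary}
Let $I$ be admissible of degree $n$, and let $j$ be the first entry of $I^t$. Let
$\theta$ range over the sums of $P^I$ and a linear combination of greater
admissible monomials of degree $n$. Then the largest excess of $\chi\theta$ is
$pj-(p-1)n$.
\label{excess}
\end{corollary}

\noindent
{\em Proof.} Take $w=PP\cdots$. Then $I(\lambda_w(F))$ is the greatest sequence
$K$ with $\langle P^K,F\rangle\neq0$, and by Lemma \ref{leading} it filters the
degree $n$ part of $\cP_*$ by a complete flag. Choose a basis $\{F_K\}$, with
$I(\lambda_w(F_K))=K$, adapted both to this flag and to the filtration by $\bd$.

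By Proposition \ref{attach}, $\bd(F_K)$ is at least the first entry of $K^t$. As
$K$ varies, both of these numbers run through the multiset
$\{\lVert R\rVert:|R|=n\}$, since $r_s=k_s-pk_{s+1}$ defines a bijection
$K\mapsto R$ with $\lVert R\rVert=k_1$. So they are equal.

By (\ref{numbers}), the excess of $\chi\theta$ is therefore the least value of
$p\,\bd(F_K)-(p-1)n$ with $\langle\theta,F_K\rangle\neq0$, and $\bd(F_I)=j$. Every
$\theta$ of the stated form pairs nontrivially with $F_I$. By triangularity, one
of them pairs trivially with all the other $F_K$. $\Box$

\medskip
The case $I=(n)$ is the excess of $\chi P^n$, found by Kraines \cite{kraines}.
Silverman \cite{silverman} computed the excess of $\chi(\Sq^I)$ itself for
$I=(2^{k-1}f,\ldots,2f,f)$. The corollary treats every $I$, but it allows
correction terms and so does not contain her theorem.

\section{Completeness of the relations}

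We begin with words of length two. Let $\Omega_{n,c}\in\cP^n$ be the sum of the
Milnor basis elements dual to the $\xi^R$ with $|R|=n$ and $\lVert R\rVert=c$.

\begin{lemma}
We have
\begin{align*}
P(s)\bP(t)&=\sum_{n,c}\Omega_{n,c}\,(s-t)^c(-t)^{n-c}\,,\\
\bP(t)P(s)&=\sum_{n,c}\Omega_{n,c}\,(s-t)^{pc-(p-1)n}(-t)^{p(n-c)}\,.
\end{align*}
\label{two}
\end{lemma}

\noindent
{\em Proof.} From $P(t)\bP(t)=1$ and (\ref{diag}) we find by induction that
$\langle\bP(t),\xi_k\rangle=(-t)^{\gamma_k}$. By (\ref{diag}) again, for $k\geq1$,
\begin{align*}
\langle P(s)\bP(t),\xi_k\rangle&=(s-t)^{p^{k-1}}(-t)^{\gamma_{k-1}}\,,\\
\langle\bP(t)P(s),\xi_k\rangle&=(s-t)(-t)^{p\gamma_{k-1}}\,.
\end{align*}
Both pairings are multiplicative, so (\ref{numbers}) gives the result. $\Box$

\medskip
The polynomials $(s-t)^e(-t)^{n-e}$, $0\leq e\leq n$, form a basis for the forms
of degree $n$. So the $P^i\bP^{n-i}$ and the $\bP^jP^{n-j}$ have the same span,
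namely that of the $\Omega_{n,c}$. Hence adjacent letters of $w$ may be exchanged
without changing $V_w$, and $V_w$ depends only on the type.

Substituting $s=u+t$ in the first formula gives
\[
\Omega_{n,c}=(-1)^{n-c}\sum_i\binom icP^i\bP^{n-i}\,,
\]
which vanishes for $c<m(n)$. The coefficient of $s^{n-j}t^j$ in the second formula
is then (\ref{comm}).

\medskip\noindent
{\em Proof of Proposition \ref{prop-span}.} Only the last assertion remains. By
(\ref{comm}), the part of $T/\mathcal R$ of type $(a,b)$ is spanned by the
monomials
\[
[I|J]=P^{i_1}\cdots P^{i_a}\bP^{j_b}\cdots\bP^{j_1}\,.
\]
Let $W_{a,b}$ be the vector space on these symbols, modulo the Adem relations in
adjacent entries of $I$ or of $J$, and the relations (\ref{bm}) in the entries
$(i_a,j_b)$. It suffices to show that $W_{a,b}$ is spanned by the basic symbols.

Call $[I|J]$ {\em reduced} if it is not a linear combination in $W_{a,b}$ of
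symbols with lexicographically greater $(I,J)$. The reduced symbols form a basis
of $W_{a,b}$. Since $W_{a,b}$ maps to $\cP$, basic symbols are reduced by
(\ref{detect}). We must prove the converse.

An Adem relation rewrites an inadmissible pair in terms of pairs with larger
first entry. So if $[I|J]$ is reduced then $I$ and $J$ are admissible. This
settles the case $ab=0$. Let $a,b\geq1$. If $[I|J]$ is reduced then so is
$[i_a|J]$ in $W_{1,b}$, because a relation there can be multiplied on the left by
$P^{i_1}\cdots P^{i_{a-1}}$. Also $(I,J)$ is basic as soon as $I$ is admissible
and $(i_a,J)$ is basic. Therefore:
\be
\hbox{the converse for type $(1,b)$ implies it for every type $(a,b)$.}
\label{step}
\ee

Consider type $(1,1)$. If $i<m(i+j)$, then (\ref{bm}) with $c=i$ and $n=i+j$
expresses $[i|j]$ by greater symbols. So a reduced symbol has $i\geq m(i+j)$, and
$i\geq pm(j)$ by Lemma \ref{lem-m}. The rule (\ref{rule}) shows that the first
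entry of $(j)^t$ is $m(j)$, so $(i,j)$ is basic.

By (\ref{step}) the converse now holds for type $(b,1)$. Thus in each degree the
dimension of $W_{b,1}$ is the number of diagrams with $\lambda(b,1)=0$. The span
of (\ref{bm}) is preserved by $i\mapsto n-i$, so $[I|J]\mapsto[J|I]$ is an
isomorphism $W_{b,1}\cong W_{1,b}$. Transposing diagrams, we see that in each
degree the dimension of $W_{1,b}$ is the number of basic symbols of type $(1,b)$.
These are all reduced, so they exhaust the reduced symbols. A second application
of (\ref{step}) finishes the proof. $\Box$

\section{The Poincar\'e series}

We shall use the theorem of Eagon and Northcott \cite{eagon-northcott} in the
following form. Let $S$ be a positively graded polynomial ring over a field. Let
$A\rightarrow B$ be a map of graded free $S$-modules of ranks $f\geq g$, and
suppose that its maximal minors generate a proper ideal $L$ of height $f-g+1$.
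Then $S/L$ has a graded free resolution whose term in homological degree $h+1$ is
\[
\Lambda^{g+h}A\otimes(\mathrm{Sym}^hB)^*\otimes\Lambda^gB^*\,,\quad
0\leq h\leq f-g\,.
\]
In particular $S/L$ is Cohen--Macaulay, and so $L$ is unmixed.

\medskip\noindent
{\em Proof of Theorem \ref{series}.} Let $\phi=\phi_w$, where
$w=P\cdots P\bP\cdots\bP$ has type $(a,b)$. The annihilator of $V_{a,b}$ is
$\ker\phi$. Put
\[
g_r=\langle P(t_{a+b})\cdots P(t_{a+1}),\xi_r\rangle\,.
\]
Then $g_0=1$, and $g_r=0$ for $r>b$ by (\ref{actions}). Multiplying the series
that defines $\phi$ on the right by $P(t_{a+b})\cdots P(t_{a+1})$ leaves
$P(t_1)\cdots P(t_a)$. So (\ref{diag}) gives
\[
\sum_{r=0}^b\phi(\xi_{k-r})^{p^r}g_r=0\quad\hbox{for}\quad k>a\,.
\]
The columns of $\phi(X)$ are thus dependent, and the maximal minors of $X$ lie in
$\ker\phi$.

Reverse the order of the last $b$ variables. By (\ref{detect}), every basic pair
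is then the leading exponent of an element of $\phi(\cP_*)$. The basic pairs span
$\QQ^{a+b}$, since they include $(I,0)$ for each admissible $I\in\NN^a$, and each
admissible $J\in\NN^b$ occurs in one of them. Polynomials with linearly
independent leading exponents are algebraically independent. So for all large
$N>a+b$, the image under $\phi$ of $S=\FF_p[\xi_1,\ldots,\xi_N]$ has Krull
dimension $a+b$.

Fix such an $N$. Let $L\subset S$ be generated by the maximal minors of $X$ in the
rows $a<k\leq N$. Let $D$ be the minor in rows $a+1,\ldots,a+b$ and columns
$1,\ldots,b$. It involves only $\xi_k$ with $k<a+b$, and $D=1$ if $ab=0$.

Take a zero of $L$ over $\bar\FF_p$ at which the last $b$ coordinates vanish. If
the last nonzero coordinate $\xi_k$ had $k>a$, then rows $k,\ldots,k+b$ would form
a nonsingular triangular matrix. So $\xi_k=0$ for all $k>a$, and at this point
$D=\xi_a^{p+\cdots+p^b}$. Thus $a+b$ homogeneous equations cut the zero set of $L$
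down to the origin. When $ab\neq0$, the zero set of $(L,D)$ needs only $a+b-1$.
Since $\phi(S)$ is a quotient of $S/L$, we conclude that
\[
\dim S/L=a+b\,,\quad\dim S/(L,D)<a+b\,.
\]
So $L$ has height $N-a-b$, and the Eagon--Northcott theorem applies. As $L$ is
unmixed, $D$ is not a zero-divisor in $S/L$.

For $a+b<k\leq N$, the minor in rows $a+1,\ldots,a+b,k$ is $\pm D\xi_k$ plus a
polynomial in earlier variables. Hence $(S/L)[D^{-1}]$ is a quotient of the domain
$\FF_p[\xi_1,\ldots,\xi_{a+b}][D^{-1}]$. Both rings have dimension $a+b$, so they
are equal, and $S/L$ is a domain. Its quotient $\phi(S)$ has the same dimension,
so $L=S\cap\ker\phi$. This proves the first assertion.

The entry of $X$ in position $(k,r)$ has degree $\gamma_k-\gamma_r$. Put
$z_k=z^{\gamma_k}$. By the resolution, the Poincar\'e series of $S/L$ is
$\prod_{k=1}^N(1-z_k)^{-1}$ times
\be
1-\sum_{h\geq0}(-1)^h\,\frac{E_{b+1+h}(z_{a+1},\ldots,z_N)\,
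H_h(z_0^{-1},\ldots,z_b^{-1})}{z_0\cdots z_b}\,,
\label{numerator}
\ee
where $E_j$ and $H_j$ are the elementary and complete symmetric functions.
Lagrange interpolation gives
\[
\sum_{r=0}^b\frac{z_r^{-j}}{\prod_{0\leq k\leq b,\,k\neq r}(1-z_k/z_r)}=
\begin{cases}
1&j=0\,,\\
0&1\leq j\leq b\,,\\
(-1)^b\,\dfrac{H_{j-b-1}(z_0^{-1},\ldots,z_b^{-1})}{z_0\cdots z_b}&j>b\,.
\end{cases}
\]
Multiply by $(-1)^jE_j(z_{a+1},\ldots,z_N)$ and sum over $j$. This shows that
(\ref{numerator}) equals
\[
\sum_{r=0}^b\frac{\prod_{a<k\leq N}(1-z_k/z_r)}
{\prod_{0\leq k\leq b,\,k\neq r}(1-z_k/z_r)}\,.
\]
The terms with $r>a$ vanish. Letting $N$ tend to infinity gives the stated
series. $\Box$

\end{document}
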